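\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qq}{\mathbf q}
\newcommand{\xx}{\mathbf x}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Minimal periods of billiard trajectories]{On the minimal periods of billiard trajectories in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every smooth strictly convex body, in any dimension, one of the integers $n$ and $2n$ is the minimal period of a billiard trajectory as soon as $n$ is large. Every period $n\geq2$ occurs for a class of bodies that contains those of constant width, and every large period occurs for flat bodies. The proof rests on a dimension-free lower bound for the length of closed geodesics on convex hypersurfaces.
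\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A billiard ball in a convex body $K\subset\R^{N+1}$ travels along chords and is reflected by the boundary $S=\partial K$. A periodic trajectory is \emph{non-iterated} when it is not a repetition of a shorter one, and we then call its number of bounces a \emph{minimal period} of $K$. This paper asks which integers are minimal periods. Throughout, $N\geq2$, and $K$ is \emph{smooth and strictly convex}: $S$ is a $C^\infty$ hypersurface with positive definite second fundamental form.

For plane tables the answer goes back to Birkhoff \cite{Bi}. Every $n\geq2$ is a minimal period, because a trajectory with $n$ bounces that winds once around the table cannot be an iterate. No winding number is available in higher dimension. After the work of Babenko \cite{Bab}, lower bounds for the number of $n$-periodic trajectories were obtained by Farber and Tabachnikov \cite{FT1,FT2}, Farber \cite{Fa} and Karasev \cite{Ka}; see \cite{BHTZ} for Finsler billiards. These bounds either count iterates along with the other trajectories, or require $n$ to be prime. Mazzucchelli \cite{Ma} developed an iteration theory for billiards, and deduced that for each prime there are infinitely many distinct trajectories whose numbers of bounces are powers of that prime. His argument is by contradiction and does not say which powers occur. For generic tables, Bessa, Del Magno, Lopes Dias, Gaiv\~ao and Torres \cite{BDLGT} found horseshoes, and hence exponentially many periodic trajectories.

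Periodic trajectories are the critical points of the perimeter on the space of inscribed $n$-gons, and the difficulty is that the critical point attached to a homology class may be an iterate. Even values of $n$ are the most delicate. For these, the inscribed $n$-gon of largest perimeter is an iterated diameter. In a ball, moreover, every non-iterated trajectory of even period $n\geq4$ is a saddle.

We separate iterates from non-iterates by their length instead of their Morse index. Let $w=w(K)$ be the minimal width of $K$, and set
\[
p=p(K)=\min\{\text{perimeter of the orthogonal projection of $K$ onto a $2$-plane}\}.
\]
For each $n$ we find an $n$-periodic trajectory of length at most $p$. We then show that a periodic trajectory with small angles of reflection is longer than $p/3$. The constant does not depend on the table or on the dimension. This leads to our main result, in which no non-degeneracy is assumed.

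\begin{thm}\label{t:main}
Let $K\subset\R^{N+1}$ be a smooth strictly convex body, with $N\geq 2$.
\begin{itemize}
\item[(i)] For every sufficiently large $n$, at least one of $n$ and $2n$ is a minimal period of $K$. If $n$ is also odd, then $n$ itself is one.
\item[(ii)] If $p<2\sqrt3\,w$, then every $n\geq2$ is a minimal period of $K$.
\item[(iii)] If $p\geq 11\,w$, then every sufficiently large $n$ is a minimal period of $K$.
\end{itemize}
In each case the trajectory can be chosen of length at most $p$.
\end{thm}

By point (i), the minimal periods of every table have lower density at least $2/3$, and they include asymptotically at least a third of the even integers. They contain all large powers of any odd prime, and at least one of any two consecutive large powers of $2$. This makes the multiplicity statement of \cite{Ma} quantitative, although we do not recover the bound on the Morse coindex proved there.

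Point (ii) extends Birkhoff's statement on periods to a large class of tables in every dimension. The class contains all bodies of constant width, for which $p=\pi w$, and all bodies of diameter at most $1.1\,w$. Its definition involves only the minimal width and one plane projection, so it also contains arbitrarily long bodies.

We expect every large $n$ to be a minimal period of every table, and we have not proved this. When $2\sqrt3\leq p/w<11$, our information on the even periods is limited to point (i).

The length estimate has the following form for closed geodesics. We set
\[
\kappa=\frac{2(1+\sqrt2)}{\sqrt3}<2.79 .
\]

\begin{thm}\label{t:geod}
Every closed geodesic on $S$ has length at least $p/\kappa$. A closed geodesic of length at most $p$ is therefore covered at most twice, and it is prime if $p<2\sqrt3\,w$ or $p\geq11\,w$.
\end{thm}

The closed geodesic given by Birkhoff's minimax over sweepouts \cite{Bi2} has length at most $p$; see Claim~\ref{c:sweep}. Theorem~\ref{t:geod} thus bounds its multiplicity, and determines the length of the shortest closed geodesic up to the factor $\kappa$ in all dimensions. For $N=2$, Calabi and Cao \cite{CC} proved that a shortest closed geodesic is simple. In higher dimension, upper bounds for its length are due to Treibergs \cite{Tr}, Croke \cite{Cr}, and Dibble and Hoisington \cite{DH}.

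Some of our tools are classical. The study of a closed curve through its tangent indicatrix goes back to Fenchel \cite{Fe}. The expression of the length through the support function underlies the work on shortest billiard trajectories \cite{BB,AO}. Lemma~\ref{l:angles} is an elementary form of the adiabatic invariance exploited by Lazutkin \cite{La}.

\subsection{Organization of the paper}
Section~\ref{s:prelim} recalls the variational principle and estimates the angles of trajectories of bounded length. Section~\ref{s:indicatrix} contains the lower bounds for the length and the proof of Theorem~\ref{t:geod}. In Section~\ref{s:proof} we construct short periodic trajectories and prove Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

We place the origin in the interior of $K$. We denote by $D$ the diameter of $K$, by $\nu$ the outer unit normal of $S$, and by $h(v)=\max_{x\in K}\ip xv$ the \textbf{support function}. This function is convex, positively homogeneous and $D$-Lipschitz. For a unit vector $a$, the number $h(a)+h(-a)$ is the width of $K$ in the direction $a$.

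The \textbf{cyclic configuration space} and the \textbf{length functional} are
\[
\conf_n(S)=\{\qq\in S^{n}\mid q_j\neq q_{j+1}\ \forall j\in\Z_n\},\qquad
L_n(\qq)=\sum_{j\in\Z_n}|q_{j+1}-q_j|.
\]
For $\qq\in\conf_n(S)$ we write $\ell_j=|q_{j+1}-q_j|$, $u_j=(q_{j+1}-q_j)/\ell_j$ and $\nu_j=\nu(q_j)$. The point $\qq$ is critical for $L_n$ exactly when it is the sequence of bounce points of a periodic billiard trajectory, that is, when
\begin{equation}\label{e:reflection}
u_{j-1}-u_j=2\sin\theta_j\,\nu_j,\qquad \forall j\in\Z_n,
\end{equation}
for some angles $\theta_j\in(0,\pi/2]$. In this case $\sin\theta_j=\ip{u_{j-1}}{\nu_j}=-\ip{u_j}{\nu_j}$. Each critical point is the $m$-fold repetition of a unique non-iterated critical point of $L_{n/m}$, and we call $m$ its \textbf{multiplicity}.

The space $\conf_n(S)$ is not compact. This is remedied by the following result.

\begin{prop}[Proposition 4.1 in \cite{FT1}]\label{p:FT}
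For all sufficiently small $\epsilon>0$, the set
\[
\conf_n^\epsilon(S)=\Big\{\qq\in\conf_n(S)\ \Big|\ \prod_{j}\ell_j\geq\epsilon^n\Big\}
\]
is a compact smooth manifold with boundary, along which the gradient of $L_n$ points inward. \qed
\end{prop}

A trajectory with bounded length and many bounces stays close to the boundary at all times.

\begin{lem}\label{l:angles}
There is a constant $c=c(K)$ such that every critical point $\qq$ of $L_n$ with $L_n(\qq)\leq p$ satisfies $\theta_j\leq c/n$ for all $j$.
\end{lem}

\begin{proof}
For $x,y\in S$, set $\psi(x,y)=\ip{x-y}{\nu(x)}$. This function is positive off the diagonal. Near the diagonal it equals half the second fundamental form at $x$, evaluated on the tangential part of $y-x$, up to an error $O(|x-y|^3)$. By compactness there is $c_1\geq1$ such that
\[
c_1^{-1}|x-y|^2\leq\psi(x,y)\leq c_1|x-y|^2,\qquad
|\psi(x,y)-\psi(y,x)|\leq c_1|x-y|^3.
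\]
We have $\ell_j\sin\theta_j=\psi(q_j,q_{j+1})$ and $\ell_j\sin\theta_{j+1}=\psi(q_{j+1},q_j)$. Therefore
\[
\sin\theta_j\leq c_1\ell_j,\qquad
\frac{\sin\theta_{j+1}}{\sin\theta_j}\leq1+c_1^2\ell_j\leq e^{c_1^2\ell_j}.
\]
Some $\ell_j$ is at most $p/n$. Starting from that index and going once around the trajectory, we obtain $\sin\theta_i\leq c_1pe^{c_1^2p}/n$ for every $i$.
\end{proof}

\section{The tangent indicatrix}\label{s:indicatrix}

\subsection{Closed curves and widths}

To a Lipschitz curve $T:\R/\Z\to\R^{N+1}$ we associate the number and the set
\[
\Lambda(T)=\int_0^1h(-\dot T)\,dt,\qquad
Z(T)=\Big\{\int_0^1\lambda\,\dot T\,dt\ \Big|\ \lambda:\R/\Z\to[0,1]\text{ measurable}\Big\}.
\]
The set $Z(T)$ is compact and convex, so it contains all averages of its elements. Replacing $\lambda$ by $1-\lambda$ shows that $Z(T)=-Z(T)$. If $[s_i,t_i]$ are arcs of $\R/\Z$ with disjoint interiors and $\lambda_i\in[0,1]$, then
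\begin{equation}\label{e:increments}
\sum_i\lambda_i\big(T(t_i)-T(s_i)\big)\in Z(T).
\end{equation}

Long vectors in $Z(T)$ force $K$ to be thin.

\begin{lem}\label{l:width}
If $v\in Z(T)$ is nonzero, the width of $K$ in the direction of $v$ is at most $\Lambda(T)/|v|$.
\end{lem}

\begin{proof}
Let $v=\int\lambda\dot T\,dt$. Then $-v=\int\lambda(-\dot T)\,dt$ and $v=\int(1-\lambda)(-\dot T)\,dt$. Since $h$ is convex and homogeneous, $h(-v)+h(v)\leq\Lambda(T)$.
\end{proof}

We say that $T$ is \textbf{balanced} if there is a non-atomic probability measure $\mu$ on $\R/\Z$ such that $\int T\,d\mu=0$ and $|T|=1$ holds $\mu$-almost everywhere. We say that $T$ is \textbf{spherical} if $|T|=1$ everywhere.

\subsection{Two long orthogonal vectors}

\begin{prop}\label{p:first}
If $T$ is balanced, then $Z(T)$ contains a vector of norm at least $\sqrt3$.
\end{prop}

\begin{proof}
Let $\tau:\R\to\R$ be a nondecreasing map, with $\tau(x+1)=\tau(x)+1$, that carries the Lebesgue measure of $\R/\Z$ to $\mu$. The function $f=T\circ\tau$ has mean zero and $L^2$ norm one. For $i\geq0$, define
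\[
V_i(x)=\sum_{r=0}^{2^{i+1}-1}(-1)^rf\big(x+r\,2^{-i-1}\big).
\]
By \eqref{e:increments}, $V_i(x)\in Z(T)$. The $j$-th Fourier coefficient of $V_i$ is $2^{i+1}$ times that of $f$ if $j$ is an odd multiple of $2^i$, and it vanishes otherwise. Each nonzero integer is an odd multiple of exactly one power of $2$. Parseval's identity therefore gives
\[
1=\sum_{i\geq0}4^{-i-1}\|V_i\|_{L^2}^2\leq\frac13\max_{v\in Z(T)}|v|^2. \qedhere
\]
\end{proof}

The next statement is the heart of the paper. It uses the fact that the curve stays on the sphere, and it fails for a segment run back and forth.

\begin{prop}\label{p:second}
If $T$ is balanced and spherical, then for every unit vector $a$ the set $Z(T)\cap a^\perp$ contains a vector of norm at least $\sqrt{3/2}$.
\end{prop}

\begin{proof}
Let $H$ be the maximum of the norm on $Z(T)\cap a^\perp$. We call \emph{crossing} a zero of the function $z=\ip Ta$. Crossings exist because $z$ is continuous and has mean zero.

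Consider two crossings, possibly equal, with values $C$ and $C'$. These are unit vectors in $a^\perp$. By \eqref{e:increments},
\begin{equation}\label{e:CC}
|C-C'|\leq H.
\end{equation}
The crossings cut $\R/\Z$ into two arcs $I$ and $J$, which we name so that $\lambda=\mu(I)/\mu(J)\leq1$. Let $X\in T(I)$ and $Y\in T(J)$. The points $C,X,C',Y$ occur in this cyclic order or in the reverse one. Hence, by \eqref{e:increments} and the symmetry of $Z(T)$, for all $\alpha,\beta\in[0,1]$ we have
\begin{equation}\label{e:four}
\alpha(C-Y)+\beta(C'-X)\in Z(T),\qquad \alpha(C'-Y)+\beta(C-X)\in Z(T).
\end{equation}
If $\mu(I)>0$, let $P$ be the $\mu$-average of $T$ over $I$. Then $|P|\leq1$, and the average of $T$ over $J$ is $-\lambda P$. By convexity, \eqref{e:four} still holds with $P$ in place of $X$.

\emph{Case 1: the crossings can be chosen so that $\lambda\geq1/2$.} We take $\alpha=1$, $\beta=\lambda$ and $X=P$ in \eqref{e:four}, and average over $Y$. This gives $C+\lambda C'\in Z(T)\cap a^\perp$. Together with \eqref{e:CC}, we obtain
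\[
(1+\lambda)H^2\geq|C+\lambda C'|^2+\lambda|C-C'|^2=(1+\lambda)^2.
\]
Thus $H^2\geq3/2$.

\emph{Case 2: no arc joining two crossings has measure in $[1/3,2/3]$.} Fix a crossing $s_0$. Among the crossings in $[s_0,s_0+1]$, let $s$ be the last one with $\mu([s_0,s])\leq1/3$, and let $s'$ be the first one with $\mu([s_0,s'])\geq2/3$. The arc $J=[s,s']$ has no crossing in its interior. Its measure is at least $1/3$, and hence greater than $2/3$. We use this pair of crossings, for which $\lambda<1/2$.

Replacing $a$ by $-a$ if necessary, we may assume that $z<0$ in the interior of $J$. Since $z$ has mean zero, it follows that $\mu(I)>0$ and $\ip Pa>0$. For $Y\in T(J)$ we set
\[
\sigma=-\frac{\ip Ya}{\ip Pa}\geq0,\qquad Q=Y+\sigma P\in a^\perp,\qquad M=\max\{1,\sigma\}.
\]
We denote by $\mathbb E$ the $\mu$-average over $J$. Since $\mathbb E\,Y=-\lambda P$, we have
\begin{equation}\label{e:means}
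\mathbb E\,\sigma=\lambda,\qquad \mathbb E\,Q=0.
\end{equation}
We now apply \eqref{e:four} with $\alpha=1/M$, $\beta=\sigma/M$ and $X=P$. The resulting vectors lie in $a^\perp$, so
\[
|C+\sigma C'-Q|\leq MH,\qquad |C'+\sigma C-Q|\leq MH.
\]
We square these two inequalities, take their mean, and add $\sigma$ times the square of \eqref{e:CC}. The terms containing $\ip C{C'}$ cancel, leaving
\[
(M^2+\sigma)H^2\geq(1+\sigma)^2+|Q|^2-(1+\sigma)\ip{C+C'}Q.
\]
Since $M^2+\sigma=M(1+\sigma)$, this reads
\begin{equation}\label{e:pointwise}
MH^2\geq1+\sigma+\frac{|Q|^2}{1+\sigma}-\ip{C+C'}Q.
\end{equation}
We claim that
\begin{equation}\label{e:elementary}
1+\sigma+\frac{|Q|^2}{1+\sigma}\geq\frac32M+\frac14-\frac\sigma2 .
\end{equation}
If $\sigma\geq1$, the right-hand side equals $\sigma+1/4$, and the claim is clear. If $\sigma\leq1$, then $|Q|\geq|Y|-\sigma|P|\geq1-\sigma$, and
\[
1+\sigma+\frac{(1-\sigma)^2}{1+\sigma}-\Big(\frac74-\frac\sigma2\Big)=\frac{10\sigma^2-5\sigma+1}{4(1+\sigma)}>0.
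\]
Finally, we insert \eqref{e:elementary} into \eqref{e:pointwise} and average over $J$. By \eqref{e:means},
\[
\Big(H^2-\frac32\Big)\,\mathbb E\,M\geq\frac14-\frac\lambda2>0. \qedhere
\]
\end{proof}

\subsection{Lower bounds for the length}

\begin{prop}\label{p:bounds}
Every balanced curve $T$ satisfies
\begin{equation}\label{e:b1}
\sqrt3\,w\leq\Lambda(T).
\end{equation}
If $T$ is also spherical, then
\begin{equation}\label{e:b2}
p\leq\kappa\,\Lambda(T),\qquad p\leq2w+2\sqrt{2/3}\,\Lambda(T).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{p:first} and Lemma~\ref{l:width}, the width of $K$ in some direction is at most $\Lambda(T)/\sqrt3$. This proves \eqref{e:b1}.

Now let $T$ be spherical, and let $a$ be any unit vector. By Proposition~\ref{p:second} and Lemma~\ref{l:width}, the width of $K$ in some direction $b\perp a$ is at most $\sqrt{2/3}\,\Lambda(T)$. The projection of $K$ onto the plane spanned by $a$ and $b$ lies in a rectangle whose sides are the widths in these two directions. The perimeter of plane convex sets is monotone under inclusion, so
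\[
p\leq2\big(h(a)+h(-a)\big)+2\sqrt{2/3}\,\Lambda(T).
\]
Choosing for $a$ the direction found in the first paragraph gives the first inequality in \eqref{e:b2}. Choosing a direction of minimal width gives the second.
\end{proof}

We will use repeatedly the numerical inequality
\begin{equation}\label{e:eleven}
2w+\sqrt{2/3}\,p<p\qquad\text{whenever }p\geq11\,w,
\end{equation}
which holds because $2/11+\sqrt{2/3}<0.999$.

\begin{proof}[Proof of Theorem~\ref{t:geod}]
Let $\gamma:\R/\Z\to S$ be a closed geodesic of length $\ell$, and set $T=\dot\gamma/\ell$. This curve is spherical, and it is balanced with respect to the Lebesgue measure. The vector $-\dot T$ is a positive multiple of $\nu(\gamma)$, so
\[
\Lambda(T)=-\int_0^1\ip\gamma{\dot T}\,dt=\int_0^1\ip{\dot\gamma}T\,dt=\ell.
\]
By \eqref{e:b2}, $\ell\geq p/\kappa>p/3$. If $p<2\sqrt3\,w$, then $\ell>p/2$ by \eqref{e:b1}. If $p\geq11\,w$, then $\ell>p/2$ by \eqref{e:b2} and \eqref{e:eleven}. Applying these bounds to the underlying prime geodesic gives the statements on the multiplicity.
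\end{proof}

For billiard trajectories the tangent direction jumps at each bounce, and there are two natural ways to fill in the jumps.

\begin{lem}\label{l:billiard}
Let $\xx$ be a critical point of $L_k$, with angles $\theta_j$.
\begin{itemize}
\item[(i)] There is a balanced curve $T$ with $\Lambda(T)=L_k(\xx)$.
\item[(ii)] If $\theta_j<\pi/2$ for all $j$, there is a balanced spherical curve $T$ with
\[
\Lambda(T)\leq L_k(\xx)+3D\sum_{j\in\Z_k}\theta_j^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
In both cases $T$ visits $u_0,\dots,u_{k-1}$ in order, and rests at each $u_j$ during an interval of time. We spread the mass $\ell_j/L_k(\xx)$ uniformly on that interval. Since $\sum\ell_ju_j=0$, the curve is balanced. By \eqref{e:reflection} and summation by parts,
\begin{equation}\label{e:length}
\sum_j2\sin\theta_j\,h(\nu_j)=\sum_j\ip{x_j}{u_{j-1}-u_j}=\sum_j\ip{x_{j+1}-x_j}{u_j}=L_k(\xx).
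\end{equation}

For (i), we join $u_{j-1}$ to $u_j$ by a segment. Then $\Lambda(T)$ is the left-hand side of \eqref{e:length}.

For (ii), we join them by the shortest great circle arc, which has length $2\theta_j$. Along this arc, $-\dot T$ makes an angle of at most $\theta_j$ with $\nu_j$. Therefore
\[
\Lambda(T)\leq\sum_j2\theta_j\big(h(\nu_j)+D\theta_j\big).
\]
We conclude by \eqref{e:length}, since $h(\nu_j)\leq D$ and $2(\theta_j-\sin\theta_j)\leq\theta_j^2$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

The first goal of this section is to find, for every $n\geq3$, a critical point of $L_n$ with critical value at most $p$.

We write $\R^{N+1}=\mathbb C\times\R^{N-1}$, with $\mathbb C$ a plane onto which $K$ has a projection of perimeter $p$. Let $B$ be the closed unit ball of $\R^{N-1}$. The unit sphere $\mathbb S$ of $\R^{N+1}$ is swept out by the parallel circles
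\[
c_y(t)=\big(\sqrt{1-|y|^2}\,e^{it},\,y\big),\qquad y\in B,\quad t\in[0,2\pi].
\]
We denote by $\iota:\mathbb S\to S$ the radial diffeomorphism.

\begin{claim}\label{c:sweep}
There is a continuous map $F:\mathbb S\to S$, homotopic to $\iota$, such that every loop $F\circ c_y$ has length at most $p$.
\end{claim}

\begin{proof}
Let $b(t)$ be the boundary point of the projection of $K$ that lies on the ray through $e^{it}$. Fix $R>D$, and define a continuous map $F_0:\mathbb S\to\R^{N+1}$ by
\[
F_0(c_y(t))=\Big(\min\{1,\,2-2|y|\}\,b(t),\ \frac{R\,y}{\max\{|y|,1/2\}}\Big).
\]
Each loop $F_0\circ c_y$ has length at most $p$. It avoids the interior of $K$: for $|y|\leq1/2$ because of its first component, and for $|y|\geq1/2$ because of its second.

Let $F$ be the composition of $F_0$ with the nearest point projection onto $K$. This projection is $1$-Lipschitz, so the bound on the lengths persists, and $F$ takes values in $S$. The segment from $F(u)$ to $F_0(u)$ avoids the interior of $K$, and $\ip{F_0(u)}u>0$ for all $u\in\mathbb S$. Hence $F$ is homotopic in $\R^{N+1}\setminus\{0\}$ to the inclusion of $\mathbb S$. Projecting this homotopy radially onto $S$ proves the claim.
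\end{proof}

Fix $n\geq3$. We consider all the $n$-gons inscribed monotonically in the circles $c_y$, with first vertex $c_y(0)$. They are parametrized by
\[
\mathcal D=B\times\{0=t_0\leq t_1\leq\dots\leq t_{n-1}\leq2\pi\},\qquad
\Sigma(y,\mathbf t)=\big(c_y(t_0),\dots,c_y(t_{n-1})\big)\in\mathbb S^n.
\]
Here $\mathbb S^n$ is the $n$-fold product of $\mathbb S$, and $\mathcal D$ is a topological ball of dimension $N+n-2$. The map $\Sigma$ sends $\partial\mathcal D$ into the complement of $\conf_n(\mathbb S)$.

We pair $\Sigma$ with a cycle of the configuration space. Let $d$ be the spherical distance, let $\alpha=\pi/4$, and fix $0<\delta<\alpha/n$. We define $\mathcal Y\subset\mathbb S^n$ by the equations
\begin{equation}\label{e:Y}
d(q_0,q_1)=\alpha,\qquad q_0+q_2=2\cos\alpha\;q_1,\qquad d(q_j,q_{j+1})=\delta\quad(2\leq j\leq n-2).
\end{equation}
The first two say that $q_0,q_1,q_2$ are equally spaced along a great circle. Thus $\mathcal Y$ is a tower of $n-3$ sphere bundles over the unit tangent bundle of $\mathbb S$. It is a closed manifold of dimension
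\[
(2N-1)+(n-3)(N-1)=nN-\dim\mathcal D.
\]
Since $d(q_{n-1},q_0)\geq2\alpha-n\delta>0$, it is contained in $\conf_n(\mathbb S)$.

\begin{claim}\label{c:link}
The map $\Sigma$ meets $\mathcal Y$ at exactly one point of $\mathcal D$. This point is interior, and the intersection is transverse.
\end{claim}

\begin{proof}
Suppose that $\Sigma(y,\mathbf t)\in\mathcal Y$. The $\R^{N-1}$ component of the second equation in \eqref{e:Y} reads $2y=2\cos\alpha\;y$, so $y=0$. The first equation then gives $t_1=\alpha$ or $t_1=2\pi-\alpha$. The latter would force $t_2=2\pi-2\alpha<t_1$. Hence $t_1=\alpha$ and $t_2=2\alpha$. The remaining equations give $t_{j+1}=t_j+\delta$ for $j\geq2$, because $t_j+2\pi-\delta>2\pi$. This determines a single interior point of $\mathcal D$, and its image does lie in $\mathcal Y$.

Let $(\dot y,\dot{\mathbf t})$ be a tangent vector at this point whose image is tangent to $\mathcal Y$. Linearizing \eqref{e:Y} in the same order gives $\dot y=0$, then $\dot t_1=\dot t_2=0$, and then $\dot t_{j+1}=\dot t_j$ for $j\geq2$. The vector is therefore zero. Since the dimensions are complementary, the intersection is transverse.
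\end{proof}

\begin{claim}\label{c:short}
For every $n\geq3$, the functional $L_n$ has a critical point $\qq\in\conf_n(S)$ with $L_n(\qq)\leq p$.
\end{claim}

\begin{proof}
We let maps $\mathbb S\to S$ act on $\mathbb S^n$ coordinate by coordinate. Choose $\epsilon>0$ as in Proposition~\ref{p:FT}, and so small that $\iota(\mathcal Y)\subset\conf_n^\epsilon(S)$. The gradient flow $\phi_s$ of $L_n$ is defined on $\conf_n^\epsilon(S)$ for all $s\geq0$, and it preserves this compact set.

By Claim~\ref{c:link}, the mod $2$ intersection number of $\iota\circ\Sigma$ with $\iota(\mathcal Y)$ in $S^n$ is one. We deform the first to $F\circ\Sigma$ by the homotopy of Claim~\ref{c:sweep}, and the second to $\phi_s(\iota(\mathcal Y))$ by the flow. Equal vertices remain equal under the first deformation, so the image of $\partial\mathcal D$ stays outside $\conf_n(S)$. The image of $\mathcal Y$ stays inside $\conf_n(S)$. The intersection number is therefore unchanged, and $\phi_s(\iota(\mathcal Y))$ meets $F(\Sigma(\mathcal D))$ for every $s\geq0$.

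A point of $F(\Sigma(\mathcal D))$ is a polygon inscribed monotonically in a loop $F\circ c_y$, so its perimeter is at most $p$. Consequently the compact sets
\[
\{\qq'\in\iota(\mathcal Y)\mid L_n(\phi_s(\qq'))\leq p\},\qquad s\geq0,
\]
are nonempty. They decrease with $s$, and so they have a common point $\qq'$. Any limit point of $\phi_s(\qq')$ as $s\to\infty$ is a critical point with the required bound.
\end{proof}

We can now prove Theorem~\ref{t:main}. The chord that realizes the minimal width is a non-iterated trajectory with two bounces and length $2w\leq p$, which settles $n=2$. For $n\geq3$, let $\qq$ be given by Claim~\ref{c:short}, and let $m$ be its multiplicity. Then $\qq$ is the $m$-fold repetition of a non-iterated critical point $\xx$ of $L_k$, where $k=n/m$, and
\[
L_k(\xx)\leq p/m.
\]

By Lemma~\ref{l:billiard}(i) and \eqref{e:b1}, we have $\sqrt3\,w\leq p/m$. If $p<2\sqrt3\,w$, this forces $m=1$, which proves point (ii).

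Now let $n$ be large. The angles of $\xx$ are those of $\qq$, and by Lemma~\ref{l:angles} they are at most $c/n<\pi/2$. Lemma~\ref{l:billiard}(ii) provides a balanced spherical curve $T$ with
\[
\Lambda(T)\leq\frac pm+\frac{3Dc^2}{n}.
\]
If $m\geq3$, the first inequality in \eqref{e:b2} gives $p\leq\kappa p/3+3\kappa Dc^2/n$. Since $\kappa<3$, this is false for large $n$. Thus, for every large $n$, either $n$ is a minimal period, or $n$ is even and $n/2$ is a minimal period. Applying this to $2n$, and to $n$ itself when it is odd, we obtain point (i).

Finally, assume that $p\geq11\,w$. If $m\geq2$, the second inequality in \eqref{e:b2} gives
\[
p\leq2w+\sqrt{2/3}\,p+\frac{6Dc^2}{n}.
\]
For large $n$ this contradicts \eqref{e:eleven}. Hence $m=1$, which proves point (iii) and completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
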